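# THE REENTRANCE WINDOW OF THE SEMI-INFINITE SPIN-1 ISING MODELS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The surface of the semi-infinite Blume–Capel ferromagnet is proved to order on heating, an effect that was reported in a cluster variation study and later attributed to the approximation. Let $R$ and $D$ be the bulk-to-surface ratios of the exchange interactions and of the crystal fields. For every $D>3R/2$ a first order surface line starts from zero temperature, and it is reentrant at low temperature exactly when $D<1+R/2$. For small $R$ the same inequality is necessary and sufficient with no restriction on the temperature. The criterion is extended to the Blume–Emery–Griffiths model, for which a double surface reentrance is also established.

## 1. Introduction

The Blume–Capel (BC) model [1] and the Blume–Emery–Griffiths (BEG) model [2] are the simplest lattice systems in which magnetic order competes with dilution. On a semi-infinite lattice their surface can order while the bulk remains paramagnetic. Mean field theory allows this surface transition to be first order [3], whereas a real-space renormalization study does not [4].

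Buzano and Pelizzola [5] treated the problem in the pair approximation of the cluster variation method. They found a first order surface line for $D>D_c=3R/2$ and conjectured that it belongs to the exact model. They also found it to be reentrant in a range of $D$, which they described only qualitatively, and obtained double reentrances in the BEG model.

Their later work supported the first order transition but not the reentrance. A formal low temperature expansion at $R=1$ did not show it [6]. Neither did a five-layer calculation [7], and the authors ascribed their earlier finding to the approximation used in [5].

The closest rigorous results known to us concern other situations. Dobrovolny, Laanait and Ruiz [8] studied the surface transition of the Potts model with many states. Mihailescu and Peled [9] recently proved that the homogeneous BC model is disordered at all temperatures when its crystal field is at or above the ground state threshold.

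Here we prove the conjecture of [5] and show that a surface breaks this no-ordering rule: the reentrance is real. For every $R$, the first order line is reentrant at low temperature precisely for

$$3R/2<D<1+R/2 .$$

This range is empty at $R=1$, which explains the outcome of [6]. Our main result is that, for small $R$, the upper limit $1+R/2$ is exact *at all temperatures*. This cannot be read off a low temperature expansion, and we exhibit BEG models for which it is false.

The mechanism is the familiar selection of the phase with the cheapest excitations [10], which here lie in the layer below the surface. Low temperatures are handled by cluster expansion and chessboard estimates. The remaining ones are handled by comparison with a massive integer-valued Gaussian field. Such a comparison is used for the bulk in [9]; we derive the version we need by Wells' method [11].

Sec. 2 constructs and locates the surface line. Sec. 3 determines the reentrance window of the BC model, Sec. 4 treats the BEG model, and Sec. 5 states what remains open.

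## 2. The model and its surface transition line

Spins $S=0,\pm1$ occupy a simple cubic half-lattice with a (100) surface. The hamiltonian is

$$H=-\sum_{\langle ij\rangle}(J_SS_iS_j+K_SS_i^2S_j^2)-\sum_{\langle kl\rangle}(J_BS_kS_l+K_BS_k^2S_l^2)+\Delta_S\sum_iS_i^2+\Delta_B\sum_kS_k^2. \tag{1}$$

The first sum runs over bonds within the surface and the second over all other bonds. The last two run over surface and bulk sites, respectively. We assume $J>0$ and $W=J+K>0$, both at the surface and in the bulk, and put

$$R=W_B/W_S,\qquad D=\Delta_B/\Delta_S,\qquad (j,\kappa,w,\delta)=(J,K,W,\Delta)/T .$$

Take a cube of side $L$ with free boundaries, and add $h\sum_iS_i$ to $-H/T$ on the surface. The spontaneous surface magnetization is

$$m=\lim_{h\downarrow0}\ \limsup_{L\to\infty}\ L^{-2}\Big\langle\sum_iS_i\Big\rangle .$$

In the region

$$\Delta_S>2W_S,\qquad \Delta_B>3W_B \tag{2}$$

the ground state is $S\equiv0$. There $m=0$ at low temperature by Theorem 1 below, and at high temperature by Dobrushin's theorem [12]. We call a point of (2) *reentrant* if $m>0$ at some temperature. For given $J$'s and $K$'s, a value of $D$ is reentrant if it is the ratio $\Delta_B/\Delta_S$ at such a point.

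Define

$$\alpha=\min(w_S/2,\,2j_S),\qquad \gamma=\ln\frac{1+2e^{\kappa_B-\delta_B}\cosh j_B}{1+2e^{-\delta_B}},$$

$$t=1-e^{-j_B-|\kappa_B|},\qquad \eta=te^{3w_B-\delta_B},\qquad \theta=t^2e^{3w_B-2\delta_B}\le\eta \quad(\delta_B\ge0).$$

The constants $C$, $j_0$, $\eta_0$, and those implied by $O(\cdot)$, depend only on $K_S/J_S$.

**Theorem 1.** *There are $j_0,\eta_0>0$ with the following property. If*

$$j_S\ge j_0,\qquad \delta_B\ge3w_B,\qquad \eta\le\eta_0, \tag{3}$$

*then there is a number $\delta^*$, independent of $\delta_S$, such that*

$$m=0\ \text{ for }\delta_S>\delta^*,\qquad m\ge1-Ce^{-4\alpha}\ge\tfrac12\ \text{ for }\delta_S\le\delta^*. \tag{4}$$

*At $\delta^*$ the surface density $\langle S_i^2\rangle$ jumps from at most $Ce^{-4\alpha}$ to at least $1-Ce^{-4\alpha}$. Moreover*

$$\delta^*=2w_S+\gamma+u+O(\theta),\qquad u=e^{-8j_S}-e^{-2w_S}+O(\alpha e^{-6\alpha}), \tag{5}$$

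*where $u$ depends only on $j_S,\kappa_S$ and vanishes if $K_S=3J_S$.*

The proof takes five steps.

**Step 1: summing over the bulk.** Fix the surface configuration $\sigma$ and let $Z(\sigma)$ be the partition function of the bulk. Write the Boltzmann factor of each bond $e$ of the second sum in (1) as $1+f_e$. Then $f_e=0$ unless both spins are nonzero, and $|f_e|\le te^{w_B}$.

Expanding the product gives a gas of mutually disjoint *polymers*, that is, connected sets $P$ of bonds. The weight $\zeta(P)$ is the average of $\prod_{e\in P}f_e$ over independent bulk spins with one-site weights $e^{-\delta_BS^2}$. It is even in $\sigma$. Let $n$ be the number of bulk sites of $P$. Put $s=1$ if $P$ touches the surface, and $s=0$ otherwise.

For $n=1$ the polymer is the bond below a surface site $x$, and

$$\zeta=e^{\gamma\sigma_x^2}-1,\qquad |\zeta|\le2te^{w_B-\delta_B}\le2\min(t,\eta).$$

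For $n\ge2$ the polymer has at least $n-1+s$ bonds, and at most $3n-3$. To see the upper bound, assign each bond to its endpoint of larger coordinate, with depth increasing into the bulk. Each bulk site receives at most three bonds. One is missing at the first site of every horizontal lattice line through the bulk sites of $P$, and there are at least three such lines. Hence

$$|\zeta(P)|\le(2e^{-\delta_B})^n\,t^{n-1+s}e^{(3n-3)w_B}=2^nt^se^{-\delta_B}\eta^{n-1}.$$

We use the Kotecký–Preiss criterion [13]. It says that if weights $v\ge0$ satisfy $\sum_{P\ni y}v(P)e^{n(P)}\le1$ at every site $y$, then the terms of the cluster expansion containing a polymer through $y$ have absolute sum at most 1. It holds for $v=c^n$ with a small absolute constant $c$.

For small $\eta_0$ all the ratios $e^n|\zeta(P)|/c^n$ are below 1. They are at most $Ct$ for $n=1$, and at most $Ct^se^{-\delta_B}\eta$ for $n\ge2$. The clusters in $\ln Z(\sigma)-\ln Z(0)$ all touch the surface, and are of two kinds.

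- Those made of repetitions of one polymer with $n=1$ sum to $\gamma\sum_x\sigma_x^2$.
- Every other one contains either a polymer with $n\ge2$ and $s=1$, or both a polymer with $n=1$ and one with $n\ge2$. The product of its ratios is therefore at most $Cte^{-\delta_B}\eta=C\theta$.

Group the clusters of the second kind by the set $X$ of surface sites that they touch. This gives a translation invariant potential $\Phi_X(\sigma_X)$, even in $\sigma$ and independent of the surface couplings, with

$$\sum_{X\ni x}|X|\,\|\Phi_X\|_\infty\le C\theta. \tag{6}$$

Consider a box with $L^2$ surface sites whose depth tends to infinity with $L$. Up to a constant and a uniform error $o(L^2)$, the logarithm of the weight of $\sigma$ is

$$-\sum_{\langle xy\rangle}E(\sigma_x,\sigma_y)+\mu\sum_x\sigma_x^2+h\sum_x\sigma_x+\sum_X\Phi_X(\sigma),\qquad \mu=2w_S+\gamma-\delta_S. \tag{7}$$

Here $E(s,s)=0$, $E(0,\pm1)=w_S/2$ and $E(1,-1)=2j_S$. The same holds with periodic horizontal boundaries and depth $\lfloor\sqrt L\rfloor$, because only $O(L^{3/2})$ bonds are added.

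From now on a *state* is a translation invariant Gibbs measure of the two-dimensional model (7) at $h=0$. We use the following standard facts [12]. States are the maximizers in the variational principle for the pressure $\psi$, and also the tangents to $\psi$. Their ergodic components are states. In particular $m=\partial_h\psi|_{h=0+}$ is the largest value of $\nu(\sigma_0)$ over ergodic states $\nu$.

**Step 2: a Peierls bound.** Call a surface bond *broken* if its two spins differ. We claim that, for every $\mu$, every state $\nu$ and every finite set $B$ of bonds,

$$\nu(\text{all bonds of }B\text{ are broken})\le p^{|B|},\qquad p=162^2e^{-\alpha}. \tag{8}$$

The periodic box with even $L$ is reflection positive in the planes of sites perpendicular to the surface. The chessboard estimate [14] therefore bounds the probability of prescribed patterns on distinct surface plaquettes by a product of one factor per plaquette. That factor is the $L^2$-th root of the probability of the configuration obtained by repeated reflection of the pattern.

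A pattern with $b$ broken bonds generates a configuration with $bL^2/2$ of them. Compare it with the more probable of $\sigma\equiv0$ and $\sigma\equiv1$. By (6) and (7), the factor is at most $2e^{-\alpha b/2}$ for large $L$. At most $2|B|$ plaquettes contain a bond of $B$, each has 81 patterns, and each bond lies in two plaquettes. This proves (8) in the periodic box.

To pass to $\nu$ we follow [15]. Place $N$ disjoint translates of $B$ in the square, with $N$ of order $L^2$, and let $Y$ count those that are entirely broken. For $z>0$, the periodic average of $(1+z)^Y$ is at most $(1+zp^{|B|})^N$. The law of $\sigma$ in the square under $\nu$ is at most $e^{o(L^2)}$ times the periodic law. Jensen's inequality then gives

$$\nu(B\text{ broken})\ln(1+z)\le\ln(1+zp^{|B|}),$$

and $z\downarrow0$ yields (8).

**Step 3: the threshold.** A *loop* is a self-avoiding circuit of the dual lattice that crosses only broken bonds. At most $\ell3^\ell$ circuits of length $\ell$ surround a given site. For large $j_0$, (8) shows that a site is enclosed by a loop with probability at most $Ce^{-4\alpha}$. It also shows that there is almost surely no infinite dual path of broken bonds.

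Two sites with different spins are then separated by a loop. Thus all unenclosed sites have a common spin $q$. In an ergodic state $q$ is constant, and we call it the *type* of the state. For neighbors $x,y$,

$$\nu(\sigma_x\ne q)\le Ce^{-4\alpha},\qquad \nu(\sigma_x\ne q,\ \sigma_y\ne q)\le Ce^{-6\alpha}. \tag{9}$$

The second event requires either a loop of length at least 6, or two unit loops, which contain 7 bonds.

By convexity of $\psi$, the density $\nu(\sigma_0^2)$ is nondecreasing in $\mu$, whichever states are chosen. It tends to 0 as $\mu\to-\infty$ and to 1 as $\mu\to+\infty$. By (9) there is therefore a finite $\mu^*$ such that only type 0 occurs for $\mu<\mu^*$, and only types $\pm1$ for $\mu>\mu^*$. At $\mu^*$ all three occur, since both one-sided derivatives of $\psi$ are attained by ergodic states.

Put $\delta^*=2w_S+\gamma-\mu^*$. This proves the density jump and the second half of (4).

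**Step 4: type 0 is paramagnetic.** Let $\nu$ have type 0. Each nearest-neighbor cluster of nonzero spins is then finite, and is surrounded by a loop made of its own boundary bonds. Different clusters give loops without common bonds.

Given $\sigma$, mark each set $X$ independently with probability

$$1-e^{-\Phi_X(\sigma)-\|\Phi_X\|_\infty}\le2\|\Phi_X\|_\infty.$$

In the joint weight, an unmarked set contributes a constant and a marked set an even function of $\sigma_X$. Join two sites if they lie in the same cluster or in the same marked set, and let $\mathcal C$ be the component of the origin. For finite $A$, reversing all spins in $A$ preserves the weight on the event $\mathcal C=A$. This event therefore contributes nothing to $\nu(\sigma_0)$.

It remains to show that $\mathcal C$ is finite. Otherwise, for every $k$, there is a chain of $k$ distinct clusters or marked sets, starting at the origin, in which each member meets the next. Replace each cluster by the interior of its loop. By (8), the expected number of chains is at most $\lambda^k$, where

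$$\lambda=\sum_{\ell\ge4}\ell^2\cdot\ell3^\ell p^\ell+2\sum_{X\ni0}|X|\,\|\Phi_X\|_\infty .$$

For large $j_0$ and small $\eta_0$ we have $\lambda<1$. Hence $\nu(\sigma_0)=0$, which completes (4).

**Step 5: locating the line.** Steps 2–4 also apply with $\Phi=0$, that is, to the square lattice alone. Let $\psi_0$ and $\mu_0^*$ be its pressure and threshold. By (6), $|\psi-\psi_0|\le C\theta$. Between $\mu^*$ and $\mu_0^*$ the slopes of the two pressures differ by at least $1/2$. Thus $\mu^*=\mu_0^*+O(\theta)$, and we set $u=-\mu_0^*$.

If $K_S=3J_S$, the model with $\Phi=0$ and $\mu=0$ is invariant under all permutations of the three spin values. All types then occur there, so $u=0$.

In general, define

$$F_q(\mu)=\ln\sum_{s=0,\pm1}e^{\mu s^2-4E(q,s)}.$$

We have $E(s,s')=E(q,s)+E(q,s')$ unless both spins differ from $q$, in which case the discrepancy is $O(\alpha)$. The entropy per site is at most the one-site entropy. If a state of type $q$ exists, the variational principle and (9) therefore give

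$$\psi_0\le F_q+C\alpha e^{-6\alpha}.$$

Conversely, use the product measure with one-site weights $e^{\mu s^2-4E(q,s)}$ as a trial state. For $|\mu|\le1$ and every $q$ it gives

$$\psi_0\ge F_q-C\alpha e^{-8\alpha}.$$

These bounds exclude type 0 at $\mu=1$ and types $\pm1$ at $\mu=-1$. Hence $|\mu_0^*|\le1$, and $F_0-F_1=O(\alpha e^{-6\alpha})$ at $\mu_0^*$. Finally,

$$F_0=2e^{\mu-2w_S}+O(e^{-8\alpha}),\qquad F_1=\mu+e^{-8j_S}+e^{-\mu-2w_S}+O(e^{-8\alpha}).$$

It follows first that $\mu_0^*=O(e^{-4\alpha})$, and then that $\mu_0^*=e^{-2w_S}-e^{-8j_S}+O(\alpha e^{-6\alpha})$. This is (5). ∎

For fixed $\Delta_B>3W_B$, condition (3) holds at low temperature, and $T\delta^*\to2W_S$ as $T\to0$. For every $D>D_c$ a first order surface transition therefore emerges from the ground state transition, as conjectured in [5].

## 3. The reentrance window of the Blume–Capel model

We now set $K_S=K_B=0$. As $T\to0$ with $\Delta_B>3J_B$, we have $\gamma\sim e^{j_B-\delta_B}$ and $\theta=o(\gamma)$. By (5), the transition lies at

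$$\Delta_S=2J_S+Te^{-(\Delta_B-J_B)/T}(1+o(1))-Te^{-2J_S/T}(1+o(1)). \tag{10}$$

The positive term comes from second-layer spins that align with an ordered surface. The negative term is the balance between one kind of vacancy in the ordered surface and two kinds of nonzero spin in the empty one. At $R=1$ these terms agree with the formal series of [6].

To reach the temperatures not covered by Theorem 1, define $\hat\delta$ as a function of $\delta\in\mathbb R$ by

$$e^{-\hat\delta}+4e^{-4\hat\delta}=e^{-\delta}.$$

This function is continuous and increasing, and $\hat\delta>\delta$.

**Lemma.** *Consider spins $0,\pm1$ on a finite graph, with weight $\exp(\sum c_{ij}S_iS_j-\sum\delta_iS_i^2)$ and $c_{ij}\ge0$. Suppose that, for some $\lambda>0$ and all real $n_i$,*

$$\sum\hat\delta_in_i^2-\sum c_{ij}n_in_j\ge\lambda\sum n_i^2.$$

*Then, for all $f_i\ge0$,*

$$\Big\langle\exp\sum f_iS_i\Big\rangle\le\exp\Big(\sum f_i^2/4\lambda\Big).$$

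*Proof.* Following Wells [11], we compare with integer spins $n_i$ having the same couplings and one-site weights $e^{-\hat\delta_in_i^2}$. For a monomial $A$, the difference $\langle A(n)\rangle-\langle A(S)\rangle$ is a positive multiple of the sum, with the one-site weights of both systems, of

$$[A(n)-A(S)]\exp\sum c_{ij}(n_in_j+S_iS_j).$$

Both factors expand with nonnegative coefficients in the variables $n_i\pm S_i$. The expansion converges absolutely, by the hypothesis and because $|n\pm S|\le|n|+1$. It therefore suffices to check that

$$I_{ab}=\sum_{n,S}e^{-\hat\delta n^2-\delta S^2}(n+S)^a(n-S)^b\ge0$$

for all integers $a,b\ge0$.

This sum vanishes if $a+b$ is odd, and is nonnegative if $a$ and $b$ are even. If both are odd, the only negative terms have $n=0$, $S=\pm1$, and they total $-2e^{-\delta}$. The terms with $S=0$ and $n=\pm1,\pm2$ total at least $2e^{-\hat\delta}+8e^{-4\hat\delta}=2e^{-\delta}$. Thus $\langle e^{(f,S)}\rangle\le\langle e^{(f,n)}\rangle$.

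Write the weight of the integer spins as $e^{-(n,Qn)/2}$, where $Q\ge2\lambda$. By Poisson summation, $\sum_ne^{-(n-v,Q(n-v))/2}$ is a cosine series in $v$ with positive coefficients, so it is largest at $v=0$. Completing the square gives $\langle e^{(f,n)}\rangle\le e^{(f,Q^{-1}f)/2}$. ∎

Take $f=h$ on the surface and $f=0$ elsewhere. By convexity in $h$, the lemma bounds the mean surface magnetization by $h/\lambda$. Hence $m=0$ whenever $\lambda$ can be chosen independently of $L$.

To apply this, use $2nn'\le n^2+n'^2$ on horizontal bonds. On vertical bonds use $2nn'\le\rho n^2+n'^2/\rho$, with $n'$ the deeper spin. We obtain, at any temperature,

$$m=0\quad\text{if}\quad \hat\delta_S>2j_S+\tfrac12\rho j_B\ \text{ and }\ \delta_B\ge\big[2+\tfrac12(\rho+\rho^{-1})\big]j_B\ \text{ for some }\rho>0. \tag{11}$$

The same argument without a surface recovers the absence of bulk magnetization for $\Delta_B\ge3J_B$, known from [9]. All the order found below is therefore surface order.

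**Theorem 2.** *For the BC model the following statements hold.*

*(a) Let $D>3R/2$. If $D<1+R/2$, points of (2) with this ratio are ordered at arbitrarily low temperatures. If $D\ge1+R/2$, there is a temperature below which none is ordered.*

*(b) For every $R<1$, the reentrant values of $D$ form an interval whose ends satisfy*

$$\frac{6R}{4+R}\le D_-<\frac{3R}2,\qquad 1+\frac R2\le D_+<\infty .$$

*(c) There is $R_0>0$ such that, for $R\le R_0$, a value $D\ge3R/2$ is reentrant if and only if $D<1+R/2$.*

*(d) There is $C_1$ such that, if $R\le R_0$ and $\Delta_B\ge C_1J_B$, then in (2) either $m=0$ or $m\ge1/2$ at every temperature. The ordering and the disordering are then both discontinuous.*

*Proof.* (a) At $\Delta_B=2DJ_S$, the positive term in (10) dominates if $2D-R<2$. Fix a sufficiently low $T$. The lower bound on $\delta^*$ in (5) then exceeds $2j_S$, and it is continuous in $\Delta_B$. So the surface is ordered for $\Delta_S$ slightly above $2J_S$ and $\Delta_B=D\Delta_S$.

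If $2D-R>2$, every point of (2) with ratio $D$ has $\delta_B\ge2Dj_S$. Condition (3) then holds uniformly at low temperature, and

$$\gamma+C\theta\le Ce^{-(2D-R)j_S}=o(e^{-2j_S}).$$

Hence $\delta^*<2j_S<\delta_S$.

The boundary value $D=1+R/2$ requires $R<1$. We treat all points with $R<1$ and $\delta_B\ge2j_S+j_B$ together. For them

$$\eta\le e^{-2(1-R)j_S},\qquad\theta\le e^{j_B-4j_S},\qquad\gamma\le e^{j_B-\delta_B}(1-e^{-j_B})^2\le e^{-2j_S}(1-e^{-j_B}).$$

For large $j_S$, (5) gives

$$\delta^*-2j_S\le-e^{-2j_S-j_B}\big[1-Cj_Se^{-(1-R)j_S}\big]<0. \tag{12}$$

(b) By the Griffiths inequalities [16], $m$ is nonincreasing in $\Delta_S$ and $\Delta_B$. With each of its points, the reentrant set therefore contains the rectangle between that point and the corner $(2J_S,3J_B)$ of (2). By (a) the set is nonempty. Its values of $D$ thus form an interval containing a neighborhood of $3R/2$, and $D_+\ge1+R/2$.

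By (11) with $\rho=1$, reentrant points have $\Delta_S<2J_S+J_B/2$. This gives the lower bound on $D_-$.

For any $j_1>0$ put

$$\varepsilon(j_1)=\min_{0\le\delta\le2j_1}(\hat\delta-\delta)>0.$$

Since $\hat\delta$ is increasing, in region (2) we have

$$\hat\delta_S\ge2j_S+\varepsilon(j_1)\qquad\text{whenever } j_S\le j_1. \tag{13}$$

By (a) and monotonicity, there is $j_1$ such that $m=0$ for $j_S\ge j_1$ and all large $D$. Choose $\rho$ with $\rho Rj_1<2\varepsilon(j_1)$. For large $D$, (11) and (13) then cover $j_S\le j_1$. Hence $D_+<\infty$.

(c) Sufficiency follows from (b). For necessity, observe that there is an absolute constant $j_1\ge j_0$ such that (3) and (12) hold for all $j_S\ge j_1$, $R\le1/2$ and $D\ge1+R/2$. So $m=0$ at these temperatures. Put

$$R_0=\min\{1/2,\ \varepsilon(j_1)/j_1\}.$$

For $R\le R_0$ and $j_S\le j_1$ we have $j_B/2<\varepsilon(j_1)$. Then (13), and (11) with $\rho=1$, give $m=0$ throughout (2). The two ranges exhaust all temperatures.

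(d) We have just seen that $m=0$ for $j_S\le j_1$. For $j_S\ge j_1$ we use

$$\eta\le j_Be^{-(C_1-3)j_B}\le\frac1{e(C_1-3)} .$$

For large $C_1$ this is at most $\eta_0$, and (4) applies. ∎

Two of the examples described as reentrant in [5] can now be tested. The case $R=0.4$, $D=0.8$ is reentrant in the exact model. The case $R=1$, $D=1.8$ is not reentrant at low temperature.

## 4. Single and double reentrance in the BEG model

With biquadratic exchange, the ordered surface has a further cheap excitation: a reversed spin, of energy $8J_S$.

**Theorem 3.** *Let $D>3R/2$, with $R=W_B/W_S$.*

*(a) Reentrance occurs at arbitrarily low temperatures if $K_S\ge3J_S$ or $D<1+R/2$. It is absent at low temperature if $K_S<3J_S$ and $D>1+R/2$.*

*(b) Let $0\le K_S<3J_S$ and $0\le K_B\le J_B$. If $R$ is below a positive constant depending only on $K_S/J_S$, then $D$ is reentrant if and only if $D<1+R/2$.*

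*(c) If $K_S<3J_S$, $K_B>J_B$ and $R<1$, some values $D>1+R/2$ are reentrant, although not at low temperature.*

*Proof.* (a) As $T\to0$, we have $\gamma\sim e^{w_B-\delta_B}$ and $\theta=o(\gamma)$. Also:

- $u\sim e^{-8j_S}$ if $K_S>3J_S$;
- $u=0$ if $K_S=3J_S$;
- $u\sim-e^{-2w_S}$ if $K_S<3J_S$.

The argument for Theorem 2(a) now applies.

(b) Sufficiency follows from (a). Let $D\ge1+R/2$, so that $\delta_B\ge2w_S+w_B$. Since $\kappa_B\le j_B$,

$$\gamma\le e^{-\delta_B}(e^{w_B}+e^{\kappa_B-j_B}-2)\le e^{-2w_S}(1-e^{-w_B}).$$

For $R\le1/2$ and large $j_S$, condition (3) holds and

$$\delta^*-2w_S\le-e^{-2w_S-w_B}+e^{-8j_S}+Cw_Se^{-3w_S}+Ce^{w_B-4w_S}.$$

This is negative for $j_S\ge j_1$, with $j_1$ independent of $R\le\min(1/2,\ 4J_S/W_S-1)$.

For $j_S\le j_1$ we write the bond weights as Gaussian mixtures, as is done in [9]. The Boltzmann factor of any bond is $e^{w(s^2+s'^2)/2}e^{-E(s,s')}$. Here $E$ equals $0$, $E_1=w/2$ or $E_2=2j$ according as $|s-s'|$ is $0$, $1$ or $2$. The hypotheses give $E_1<E_2\le4E_1$. So there is $y\in(0,e^{-E_1}]$ with

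$$1+y+y^2+y^3=\frac{1-e^{-E_2}}{1-e^{-E_1}}.$$

With $g=(1-e^{-E_1})/(1-y)\in(0,1]$ and $c=-2\ln y$, one checks that

$$e^{-E(s,s')}=1-g+g\,e^{-c(s-s')^2/2}.$$

The ratio $E_2/E_1$ is a fixed number above 1 at the surface, and at least 2 in the bulk. Moreover $E_1$ is bounded for $j_S\le j_1$. Hence $c\le\bar c$, where $\bar c$ depends only on $K_S/J_S$.

The model is thus a mixture of BC ferromagnets with couplings $0\le c_e\le\bar c$. In region (2), their crystal fields satisfy

$$\delta_i\ge\tfrac12\sum_{e\ni i}c_e-\tfrac12w_B .$$

Let $\varepsilon'>0$ be the minimum of $\hat\delta-\delta$ on $[-1,3\bar c]$. For small $R$ and $j_S\le j_1$ we have $w_B\le\min(2,\varepsilon')$. The lemma then applies to every member of the mixture with $\lambda=\varepsilon'/2$. Its bound survives averaging, so $m=0$.

(c) At $\delta_B=2w_S+w_B$,

$$\gamma=e^{-2w_S}(1+e^{-2j_B}-2e^{-w_B})+O(e^{-4w_S}).$$

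Since $2j_B<w_B<w_S$, (5) gives, as $T\to0$,

$$\delta^*-2w_S\ge e^{-2w_S-2j_B}(1-o(1))>0 .$$

Fix such a temperature. By continuity of the bounds, the surface is ordered for $\Delta_S$ slightly above $2W_S$ and $D$ slightly above $1+R/2$. By (a), these values of $D$ are not reentrant at low temperature. ∎

Part (c) shows that the low temperature criterion need not be the true one.

The second layer and the reversed surface spins can also act on different temperature scales. This produces two successive surface reentrances, of the kind reported in [5], though in another range of couplings.

**Theorem 4.** *Fix $K_S/J_S>3$ and $\Delta_B>3J_B$. If $|K_B|$ is small enough and $J_S$ is then large enough, there is an interval of $\Delta_S$ for which the surface is, on heating, successively paramagnetic, ferromagnetic, paramagnetic, ferromagnetic and paramagnetic.*

*Proof.* Put $G_\pm(T)=T(\gamma\pm C\theta)$, with the constant of (5). These functions do not depend on the size of $J_S$.

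First let $K_B=0$. Choose a low $T_1$ at which $\eta<\eta_0$ and $G_-(T_1)>0$. As $T\to\infty$, we have $\eta\to0$, while $\gamma$ and $\theta$ are of order $T^{-2}$. Hence there is $T_2>T_1$ at which $\eta<\eta_0$ and $G_+(T_2)<G_-(T_1)$. These strict inequalities persist for small $|K_B|$.

Take $\Delta_S=2W_S+\epsilon$, with $\epsilon$ in a compact subinterval of

$$\max\{0,G_+(T_2)\}<\epsilon<G_-(T_1).$$

As $J_S\to\infty$, the term $Tu$ tends to zero at $T_1$ and at $T_2$. By Theorem 1 the surface is ordered at $T_1$ and disordered at $T_2$.

Now fix $j_2\ge j_0$ so large that $u>0$ at $j_S=j_2$, and put $T_3=J_S/j_2$. As $J_S\to\infty$, at $T_3$ we have $\eta\to0$ and $T_3u\to\infty$, while $G_-(T_3)$ stays bounded. So the surface is ordered at $T_3>T_2$.

The point lies in (2), so the surface is disordered at all sufficiently low and all sufficiently high temperatures. ∎

For $K_B=0$ the bulk is paramagnetic throughout this sequence. If in addition $\Delta_B\ge C_1J_B$, with $C_1$ large, then (3) holds for all $T\le T_3$. All transitions below $T_3$, of which there are at least three, are then discontinuous.

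## 5. Final remarks

The first order surface line conjectured in [5] exists, and surface reentrance is a property of the exact model, contrary to the conclusion suggested by [6,7]. In the BC model the line is reentrant at low temperature exactly when a second-layer spin, of energy $\Delta_B-J_B$, is cheaper than a surface vacancy, of energy $2J_S$. For small $R$ this comparison determines the upper end of the reentrance window over the whole temperature axis.

Some questions remain. The constant $R_0$ produced by the proof is very small, and we have not evaluated it. For larger $R$, we have not excluded reentrance at intermediate temperatures when $D\ge1+R/2$. Our results concern ordering out of a paramagnetic ground state, and they say nothing about the second order part of the surface line or its tricritical point.
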